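\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\by}{\bar y}
\allowdisplaybreaks

\begin{document}
\title[A uniform Cram\'er--Lundberg formula]{A Uniform Cram\'er--Lundberg Formula for Queues with Waiting-time Dependent Interarrival and Service Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a single-server queue in which the increment law of Lindley's recursion depends smoothly on the waiting time, on a large scale $n$. Linear random feedback and customer abandonment are special cases. We prove an explicit formula for the stationary waiting-time tail with relative error $O(1/n)$, uniformly in the level and in the load. The same formula covers the diffusion, moderate deviation and large deviation scales. For linear feedback with bounded data it remains valid in the power-law tail, where it evaluates the Kesten--Goldie constant. A companion formula gives the mean time to overflow. We also find the exact asymptotics of the finite-horizon overflow probability of an overloaded queue throughout the moderate deviation range. The proofs join a nearly harmonic function to Wiener--Hopf boundary layers and close with a bootstrap estimate for the occupation measure. They use neither reversibility nor a skip-free structure.
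\end{abstract}
\maketitle

\section{Introduction}

Congestion changes how a service system operates. Long delays make customers leave or stay away, and they make servers change pace. Performance guarantees for such systems usually concern rare events, such as a very long wait or the overflow of a buffer. To meet a guarantee, one needs the value of a small probability and not only its exponential order.

We consider waiting times that satisfy
\begin{equation}\label{eq:rec}
W_{i+1}=(W_i+\xi_i)^+,\qquad i\in\mathbb N_0,
\end{equation}
where the conditional law of $\xi_i$ given the past is $F_{W_i/n}$. Here $\{F_w\}_{w\ge0}$ is a family of laws on $\R$ and $n$ is large. The choice $\xi_i=X_i-\Theta_iW_i/n$ gives the queue with linear random feedback of \citet{Whi90}, in the scaling of \citet{FHP25}. The offered waiting time in the GI/GI/1+GI queue is also of the form \eqref{eq:rec}.

The rigorous results on such queues treat one scale at a time. Transform methods give the stationary law for special input distributions \citep{BMR16,BLMP21}. On the scale $\sqrt n$ there are diffusion approximations \citep{Whi90,BMR16}. On the scales $b_n\sqrt n$, with $1\ll b_n\ll\sqrt n$, \citet{FHP25} proved a sample-path moderate deviation principle (MDP) and used it to find the logarithmic order of the finite-horizon overflow probability. On the scale $n$, \citet{AN95} expressed the logarithmic order of the dual ruin probability through a local adjustment coefficient. For fixed $n$ and very high levels, linear feedback can produce a power-law tail with an implicit constant \citep{Kes73,Gol91}.

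Our main result, Theorem \ref{thm:stat}, replaces these regimes by one formula for the steady state. Let $\gamma(w)$ be the Cram\'er root of $F_w$. We show that, apart from an explicit boundary layer at zero, the stationary law is proportional to
\begin{equation}\label{eq:intro}
\mathcal A(y/n)\exp\Big\{-n\int_0^{y/n}\gamma(w)\,dw\Big\}\,dy,
\end{equation}
with an explicit amplitude $\mathcal A$. The relative error of the resulting tail approximation is $O(1/n)$. The constant in this bound depends neither on the level nor on whether the queue is underloaded, critically loaded or overloaded. Theorem \ref{thm:time} gives the corresponding formula for the mean overflow time. Theorem \ref{thm:finite} turns the logarithmic estimate of \citet{FHP25} into an asymptotic equivalence, for every sequence $b_n$ allowed there.

There are two difficulties. The walk jumps in both directions, so there is no product formula. Also, $\gamma$ vanishes at fluid equilibria, and these may be arbitrarily close to the boundary. We deal with the second point by dividing the symbol of the walk by both of its real zeros before factorizing it. This gives Wiener--Hopf factors that are bounded uniformly as the drift changes sign. From them we build solutions of Poisson's equation for the walk with frozen increment law, and we attach these solutions to a nearly harmonic function of the true chain. The resulting error is $O(1/n)$ times the occupation measure itself, so it can be absorbed.

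Expressions of the form \eqref{eq:intro} are what the WKB method predicts. For state-dependent M/G/1 and GI/G/1 queues, such approximations and their boundary layers were derived formally by \citet{KMST86,KTMS94}; see \citet{KT96} for overflow times. Our contribution is the proof, the uniformity and the error bound. To our knowledge, these were not available for \eqref{eq:rec} with general increments. The closest quantitative results concern birth--death chains. \citet{BDF24} prove relative error bounds for refined diffusion approximations of the Erlang-C queue. \citet{WM26} prove tail bounds for the M/M/1+M queue on all scales, with ratio asymptotics in a near-Gaussian range and estimates of the exponent beyond it. For general single-server models, \citet{HG18} give absolute error bounds for diffusion approximations, and \citet{KMS26} give heavy-traffic limits of stationary laws.

Several other lines of work are related. The unreflected linear recursion with a small discount rate is studied by \citet{Bla04} and \citet{BG23}. Nearly harmonic functions are the main tool of \citet{DKW} for the tail of one fixed chain as the level tends to infinity, and we borrow that idea. Exact large deviation asymptotics for smooth functionals of Markov processes on a finite horizon are developed in \citet{Wen90}. Our use of band-limited test functions in Section \ref{sec:pf-finite} follows \citet{Sto65}.

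\subsection{Organization of the paper}
Section \ref{sec:model} contains the model, the results and three examples. Section \ref{sec:frozen} analyzes the random walk with a frozen increment law. Section \ref{sec:green} estimates the occupation measure of the queue, and Section \ref{sec:proofs} proves the main results. The examples are verified in Appendix \ref{app}.

\subsection{Preliminaries and notations}
We write $u^\pm=\max(\pm u,0)$, and $\Id$ for the unit mass at zero. For a signed measure $\mu$ and a function $h$, set
\[
\widehat\mu(p)=\int e^{pu}\mu(du),\qquad (\mu\star h)(y)=\int h(y+u)\,\mu(du).
\]
Thus $\mu\star(\mu'\star h)=(\mu*\mu')\star h$. Subscripts $p$ denote partial derivatives. The positive constants $c,C,n_0$, and those implied by $O(\cdot)$ and $\asymp$, depend only on the parameters $\lambda_\pm,\eta,K$ below. All statements are for $n\ge n_0$. In Theorem \ref{thm:finite} and in the examples, constants may also depend on the fixed data of the model.

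\section{Model Formulation and Main Results}\label{sec:model}

\subsection{The model}
In \eqref{eq:rec}, $\xi_i$ is the service time of customer $i$ minus the following interarrival time. The family $\{F_w\}$ may depend on $n$. Define
\[
M(w,p)=\widehat F_w(p),\qquad N(w,p)=\frac{M(w,p)-1}{p}=\int e^{pu}G_w(u)\,du,
\]
where $G_w(u)=F_w((u,\infty))$ for $u>0$ and $G_w(u)=-F_w((-\infty,u])$ for $u<0$. The function $N(w,\cdot)$ is strictly increasing, and $N(w,0)$ is the mean of $F_w$.

Fix $\lambda_\pm>0$, $0<\eta<\min(\lambda_+,\lambda_-)$ and $K<\infty$. Put
\[
\rho(u)=e^{\lambda_+u^++\lambda_-u^-},\qquad \|\mu\|_\rho=\int\rho\,d|\mu|,\qquad I=[-\lambda_-+\eta,\ \lambda_+-\eta].
\]
Let $B\in[\eta,\infty]$ and $\by=nB$.

\begin{assumption}[Model Assumptions]\label{as:model}
For all finite $w,w'\in[0,B]$:
\begin{enumerate}[(i)]
\item $F_w$ has a density $f_w$ of bounded variation, and $\|F_w\|_\rho+\|df_w\|_\rho\le K$;
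\item $N(w,\cdot)$ has a zero $\gamma(w)\in I$;
\item $\|F_w-F_{w'}\|_\rho\le K|w-w'|$;
\item for complex $p$ within distance $\eta$ of $I$, the function $M(w,p)$ is $C^2$ in $w$, and $|\partial_w^jM(w,p)|\le K(1+w)^{-j}$ for $j=1,2$.
\end{enumerate}
\end{assumption}

Condition (ii) is Cram\'er's condition. The root $\gamma(w)$ has the sign opposite to the drift at $w$, and it may change sign any number of times. The decay required in (iv) matters only when $B=\infty$.

Our formulas have a bulk part and a boundary part. For the bulk, define
\begin{equation}\label{eq:psi}
D(w)=N_p(w,\gamma(w)),\qquad \psi(w)=-\frac{\gamma'(w)N_{pp}(w,\gamma(w))}{2D(w)},\qquad \Gamma(y)=\gamma\Big(\frac yn\Big)+\frac1n\psi\Big(\frac yn\Big),
\end{equation}
and extend $\Gamma$ continuously by constants outside $[0,\by]$. The \emph{scale function} and the \emph{speed density} are
\begin{equation}\label{eq:sm}
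s(y)=\int_0^y\exp\Big\{\int_0^v\Gamma(u)\,du\Big\}dv,\qquad m(y)=\frac1{s'(y)D(y/n)} .
\end{equation}
Thus $m$ is the density in \eqref{eq:intro}, with $\mathcal A(w)=D(w)^{-1}\exp\{-\int_0^w\psi\}$.

For the boundary, let $F$ satisfy (i) and (ii) with root $\gamma$. Let $H_F$ be the possibly defective law of the first positive partial sum of a random walk with step law $F$. Define a function $R_F$, a measure $\nu_F$ on $[0,\infty)$ and a constant $\beta_F$ by
\begin{equation}\label{eq:R}
R_F(p)=\frac{1-\widehat H_F(p)}{\gamma^+-p},\qquad \widehat\nu_F(p)=\frac{R_F(\gamma)}{(\gamma-p)R_F(p)},\qquad \beta_F=\frac{R_F(\gamma)-R_F(0)}{\gamma R_F(0)} .
\end{equation}
At $\gamma=0$ these are defined by continuity in $F$; Lemma \ref{lem:WH} justifies the definitions. When $\gamma>0$, $\nu_F$ is a multiple of the stationary waiting-time law of the GI/GI/1 queue with increments $F$, and $1/(1+\gamma\beta_F)$ is its Cram\'er--Lundberg constant. Finally, set
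\begin{equation}\label{eq:Pi}
\Pi(dy)=m(y)\,e^{\gamma(0)y}\,\nu_{F_0}(dy),\qquad 0\le y\le\by .
\end{equation}
The measure $e^{\gamma(0)y}\nu_{F_0}(dy)$ approaches Lebesgue measure exponentially fast as $y\to\infty$.

\begin{assumption}[Stability]\label{as:stab}
One of the following holds.
\begin{enumerate}[(a)]
\item $B=\infty$ and $\int_0^\infty m(y)\,dy<\infty$.
\item $B<\infty$ and $\gamma(B)\ge\eta$. For every $y>\by$, the mean of $F_{y/n}$ is at most $-\eta$, and $F_{y/n}((-\infty,\by-y-u))\le Ke^{-\lambda_-u}$ for all $u\ge0$.
\end{enumerate}
\end{assumption}

\subsection{Steady-state and overflow results}\label{sec:results}

\begin{theorem}\label{thm:stat}
Under Assumptions \ref{as:model} and \ref{as:stab}, the chain \eqref{eq:rec} has a unique stationary law $\pi$. Let $Z=\Pi([0,\by])$. Uniformly in $0\le x\le\by-C\log n$ (all $x\ge0$ if $B=\infty$),
\begin{equation}\label{eq:main}
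\pi((x,\infty))=\frac{\Pi((x,\by])}{Z}\Big(1+O\Big(\frac1n\Big)\Big).
\end{equation}
For the same $x$ and every Borel set $A\subset[x,x+1]$,
\[
\Big|\pi(A)-\frac{\Pi(A)}Z\Big|\le\frac Cn\,\frac{m(x)}Z .
\]
Moreover, $\pi$ and $\Pi/Z$ are within $C/n$ in total variation, and $\pi(\{0\})=(1+O(1/n))\Pi(\{0\})/Z$.
\end{theorem}

Next, let $\tau_x=\min\{i:W_i>x\}$ be the overflow time. For finite $x\le\by$, put
\[
s^*(x)=s(x)+\beta_{F_{x/n}}s'(x),\qquad \mathcal T(z,x)=\int_{[0,x]}\big(s^*(x)-s(z\vee y)\big)\,\Pi(dy).
\]

\begin{theorem}\label{thm:time}
Under Assumption \ref{as:model}, for $0\le z<x-C\log n$,
\begin{equation}\label{eq:time}
|\E_z\tau_x-\mathcal T(z,x)|\le C\Big(\frac{\mathcal T(z,x)}n+x-z\Big).
\end{equation}
Suppose further that $0\le z_n<x_n-C\log n$, and that $\mathcal T_n=\mathcal T(0,x_n)$ satisfies
\[
x_n=o(\mathcal T_n),\qquad \mathcal T(z_n,x_n)\sim\mathcal T_n,\qquad \int_{(z_n,x_n]}(s^*(x_n)-s(y))\,\Pi(dy)=o(\mathcal T_n).
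\]
Then, from any initial states in $[0,z_n]$, $\tau_{x_n}/\mathcal T_n$ converges in law to an exponential variable with mean one.
\end{theorem}

The last theorem concerns a fixed horizon on the fluid time scale. It does not use Assumption \ref{as:model}; in particular, it needs no density.

\begin{theorem}\label{thm:finite}
Let $\{F_w\}$ be independent of $n$, and let $w^*>0$. Suppose that for $w$ near $w^*$ and complex $|p|\le\eta$, $M(w,p)$ is bounded and has two bounded continuous derivatives in $w$. Suppose that $F_{w^*}$ has mean zero and variance $\sigma^2>0$, and that the mean of $F_w$ has derivative $-\theta<0$ at $w^*$. Let $p_\lambda(w)$ be the positive root of $\log M(w,p)=\lambda$. For $T>0$ and small $\epsilon>0$, set
\[
J_T(\epsilon)=\max_{0<\lambda\le\epsilon}\Big\{\int_{w^*}^{w^*+\epsilon}p_\lambda(w)\,dw-\lambda T\Big\},\qquad v_T=\frac{\sigma^2(1-e^{-2\theta T})}{2\theta}.
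\]
Then $J_T(\epsilon)=\epsilon^2/(2v_T)+O(\epsilon^3)$. If $W_0=nw^*$, $b_n\to\infty$ and $b_n/\sqrt n\to0$, then
\begin{equation}\label{eq:finite}
\P\Big(\max_{i\le nT}W_i>nw^*+b_n\sqrt n\Big)\sim\frac{(1+e^{2\theta T})\sqrt{v_T}}{\sqrt{2\pi}\,b_n}\,\exp\Big\{-nJ_T\Big(\frac{b_n}{\sqrt n}\Big)\Big\}.
\end{equation}
\end{theorem}

We do not treat the finite-horizon prefactor at levels of order $n$ above $nw^*$, or for an equilibrium at zero. Theorems \ref{thm:stat} and \ref{thm:time} have neither restriction.

\subsection{Examples}\label{sec:examples}

\begin{example}[Linear feedback]\label{ex:lin}
Let $F_w$ be the law of $X-w\Theta$, where $X$ and $\Theta$ are independent with means $\mu$ and $\theta>0$. Suppose that $\mu>0$, and put $w^*=\mu/\theta$ and $\sigma^2=\operatorname{Var}X+(w^*)^2\operatorname{Var}\Theta$. If $|X|$ and $|\Theta|$ have an exponential moment and $\sigma>0$, then Theorem \ref{thm:finite} applies. The estimate of \citet{FHP25} for this probability is the leading term $b_n^2/(2v_T)$ of the exponent in \eqref{eq:finite}.

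Now assume that $\Theta$ is bounded, that the law of $X$ satisfies Assumption \ref{as:model}(i), and that (ii) holds on $[0,B]$ with $w^*<B<\infty$. This includes exponential nominal interarrival and service times. Then Theorems \ref{thm:stat} and \ref{thm:time} apply. Write $V(w)=\int_{w^*}^w\gamma$ and $v=\sigma^2/(2\theta)$, and let $\overline\Phi$ be the standard normal tail. For $0\le u\le c\sqrt n$, the stationary waiting time $W$ satisfies
\begin{equation}\label{eq:cramer}
\P\big(W>nw^*+u\sqrt{nv}\big)=\overline\Phi(u)\exp\Big\{\frac{u^2}2-nV\big(w^*+u\sqrt{v/n}\big)+O\Big(\frac{1+u}{\sqrt n}\Big)\Big\}.
\end{equation}
This gives the steady-state upper-tail MDP. If $\gamma''(w^*)\ne0$, it also shows that, in the range $u=o(\sqrt n)$, the normal approximation has vanishing relative error exactly when $u=o(n^{1/6})$. For fixed $w\in(w^*,B)$,
\begin{equation}\label{eq:LD}
\begin{aligned}
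\P(W>nw)&=\frac{\mathcal A(w)}{\mathcal A(w^*)}\,\frac{e^{-nV(w)}}{\gamma(w)\sqrt{2\pi nv}}\,\big(1+O(1/n)\big),\\
\E_{nw^*}\tau_{nw}&=\frac{1+\gamma(w)\beta_{F_w}}{\gamma(w)^2D(w)\,\P(W>nw)}\,\big(1+O(1/n)\big),
\end{aligned}
\end{equation}
and $\tau_{nw}$ is asymptotically exponential. Theorems \ref{thm:stat} and \ref{thm:time} apply equally when $\mu\le0$, and when the law of $X$ varies with $n$ within fixed bounds.
\end{example}

\begin{example}[All levels at once]\label{ex:kesten}
In the same model, with any value of $\mu$, let $X$ and $\Theta$ be bounded, have densities of bounded variation, and each take both signs. Then $Y_i=n\log(1+W_i/n)$ is a chain of the form \eqref{eq:rec} that satisfies both assumptions with $B=\infty$. With $\Pi$ and $Z$ computed for this chain,
\[
\sup_{x\ge0}\left|\frac{\P(W>x)}{\Pi\big((n\log(1+x/n),\infty)\big)/Z}-1\right|\le\frac Cn .
\]
Let $\kappa_n>0$ solve $\E(1-\Theta/n)^{\kappa_n}=1$, so that $\gamma(\infty)=\kappa_n/n$. Every limit point of $x^{\kappa_n}\P(W>x)$ as $x\to\infty$, and hence the Kesten--Goldie constant, equals
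\begin{equation}\label{eq:KG}
\big(1+O(1/n)\big)\,\frac{n^{\kappa_n}}{Z\gamma(\infty)D(\infty)}\exp\Big\{-\int_0^\infty\big[n(\gamma(w)-\gamma(\infty))+\psi(w)\big]dw\Big\}.
\end{equation}
\end{example}

\begin{example}[Abandonment]\label{ex:ab}
Consider the GI/GI/1+GI queue with interarrival time $\mathfrak A$, service time $\mathfrak S$ and patience time $n\mathfrak D$. The offered waiting time satisfies \eqref{eq:rec}, with $F_w$ the law of $\mathfrak S1_{\{\mathfrak D>w\}}-\mathfrak A$. Suppose that the law of $-\mathfrak A$ satisfies Assumption \ref{as:model}(i), that $\E e^{\lambda_+\mathfrak S}<\infty$, and that $\mathfrak D$ has a $C^2$ distribution function on $[0,B]$ with $B<\infty$. If (ii) holds on $[0,B]$ and $\P(\mathfrak D>B)\E\mathfrak S<\E\mathfrak A$, then Theorems \ref{thm:stat} and \ref{thm:time} apply, whatever the load.
\end{example}

\section{Analysis of the Frozen Random Walk}\label{sec:frozen}

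Let $\mathcal F$ be the set of laws that satisfy Assumption \ref{as:model}(i) and (ii). In this section we drop the variable $w$. By Helly's theorem, every sequence in $\mathcal F$ has a subsequence whose densities converge in $L^1$ to that of a member of $\mathcal F$. Along it, $\gamma$ converges and $M$ converges locally uniformly on $-\lambda_-<\re p<\lambda_+$. This compactness, and an integration by parts for the last bound, give uniformly on $\mathcal F$
\begin{equation}\label{eq:basic}
N'\asymp1\text{ on }I,\qquad F((c,\infty))\ge c,\qquad F((-\infty,-c))\ge c,\qquad |M(p)|\le\frac C{1+|p|}.
\end{equation}

\subsection{A uniform Wiener--Hopf factorization}
Put $a=\lambda_++\lambda_-$. Given $\delta>0$, let $\mathcal S_j$ be the strip $-\gamma^--j\delta\le\re p\le\gamma^++j\delta$, and let
\[
\|\mu\|_j=\int e^{(\gamma^++j\delta)u^++(\gamma^-+j\delta)u^-}|\mu|(du).
\]

\begin{lemma}\label{lem:WH}
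There is $\delta\in(0,\eta/20)$, depending only on $\lambda_\pm,\eta,K$, such that the following hold for $F\in\mathcal F$.
\begin{enumerate}[(i)]
\item There are signed measures $\Lambda_+$ on $[0,\infty)$ and $\Lambda_-$ on $(-\infty,0]$, with convolution inverses on the same half-lines, such that all four measures have $\|\cdot\|_6\le C$, and $\Id-F=\Omega_+*\Omega_-$, where
\[
\Omega_+=\Lambda_+*\big(\Id-(a-\gamma)e^{-au}1_{\{u>0\}}du\big),\qquad \Omega_-=\Lambda_-*\big(\Id-ae^{au}1_{\{u<0\}}du\big).
\]
Moreover, $R_F(p)=\widehat\Lambda_+(p)/(a-p)$ and $\widehat\Lambda_+(\gamma)\widehat\Lambda_-(\gamma)=(a^2-\gamma^2)N'(\gamma)$.
\item We have $\nu_F\ge0$, $\nu_F(\{0\})=R_F(\gamma)\asymp1$, $0\le\beta_F\le C$ and $\Omega_+*\nu_F=R_F(\gamma)\Id$. The measure $\nu_F^\circ(du)=\nu_F(du)-e^{-\gamma u}1_{\{u>0\}}du$ satisfies $\|\nu_F^\circ\|_6\le C$.
\item If $F'\in\mathcal F$ has root $\gamma'$, then for all $t\ge0$ the total variation of $e^{\gamma u}\nu_F(du)-e^{\gamma'u}\nu_{F'}(du)$ on $[t,t+1]$ is at most $Ce^{-\delta t}\|F-F'\|_\rho$.
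\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: factorization.} Consider
\begin{equation}\label{eq:symbol}
\widehat\Lambda(p)=\frac{(1-M(p))(a^2-p^2)}{p(\gamma-p)}=(a^2-p^2)\int_0^1N'(\gamma+r(p-\gamma))\,dr .
\end{equation}
This function is positive for real $p$, and equals $1+O(1/|p|)$ by \eqref{eq:basic}. For non-real $p$ with $-\gamma^-\le\re p\le\gamma^+$, we have $|M(p)|<M(\re p)\le1$. Hence $\widehat\Lambda$ has no zero in $\mathcal S_0$. By compactness of $\mathcal F$, we can fix $\delta$ so that $|\widehat\Lambda|\asymp1$ on $\mathcal S_9$.

For imaginary $p\ne0$, both $1-M(p)$ and $(a^2-p^2)/(p(\gamma-p))$ have positive real part. So $\widehat\Lambda$ avoids $(-\infty,0]$ on the imaginary axis. It therefore has an analytic logarithm that is $O(1/(1+|p|))$ on $\mathcal S_8$. By the Paley--Wiener theorem, $\log\widehat\Lambda(p)=\int e^{pu}\ell(u)\,du$ for a real function $\ell$ with $\int e^{2\alpha u}\ell(u)^2du\le C$ for all real $\alpha\in\mathcal S_8$. The Cauchy--Schwarz inequality gives $\|\ell\|_7\le C$.

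Let $\Lambda_\pm$ be the convolution exponential of $\ell(u)1_{\{\pm u>0\}}du$. Its inverse is obtained by changing the sign of $\ell$. The norm bounds follow because $\|\cdot\|_6$ is submultiplicative. The transforms of $\Omega_+$ and $\Omega_-$ are $\widehat\Lambda_+(p)(\gamma-p)/(a-p)$ and $\widehat\Lambda_-(p)\,p/(a+p)$, and their product is $1-M(p)$. The value of $\widehat\Lambda_+\widehat\Lambda_-$ at $\gamma$ is read from \eqref{eq:symbol}.

\emph{Step 2: the boundary layer.} For the moment, define $R_F=\widehat\Lambda_+/(a-p)$, and define $\nu_F$ and $\beta_F$ from it by \eqref{eq:R}. Then $R_F\asymp1$ on the real points of $\mathcal S_6$, $|\beta_F|\le C$, and
\[
\nu_F=R_F(\gamma)\,\Lambda_+^{-1}*\big(\Id+(a-\gamma)e^{-\gamma u}1_{\{u>0\}}du\big).
\]
This gives the atom at zero and the identity $\Omega_+*\nu_F=R_F(\gamma)\Id$. Since $R_F(\gamma)(a-\gamma)=\widehat\Lambda_+(\gamma)$, it also gives, on $[0,\infty)$,
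\begin{equation}\label{eq:layer}
\nu_F^\circ(du)=R_F(\gamma)\Big[\Lambda_+^{-1}(du)-(a-\gamma)\Big(\int_{(u,\infty)}e^{\gamma(v-u)}\Lambda_+^{-1}(dv)\Big)du\Big].
\end{equation}
Fubini's theorem now shows that $\|\nu_F^\circ\|_6\le C$.

\emph{Step 3: dependence on $F$.} Let $\epsilon=\|F-F'\|_\rho$, and mark the objects of $F'$ by primes. Part (iii) follows from Step 2 unless $\epsilon$ is small. In that case $|\gamma-\gamma'|\le C\epsilon\le\delta$. On $\mathcal S_7$, the values of $\log\widehat\Lambda+M$ for the two laws differ by at most $C\epsilon/(1+|p|)$. For bounded $p$ this follows from the integral in \eqref{eq:symbol}. For large $p$ it follows from the quotient in \eqref{eq:symbol}, because the derivative of $\log(1-M)+M$ with respect to $M$ is $O(|M|)=O(1/|p|)$. As in Step 1, we get $\|(\ell+f)-(\ell'+f')\|_6\le C\epsilon$, and hence $\|\ell-\ell'\|_6\le C\epsilon$. The same bound then holds for the differences of $\Lambda_+$ and of $\Lambda_+^{-1}$. By \eqref{eq:layer}, $\|\nu_F^\circ-\nu_{F'}^\circ\|_4\le C\epsilon$, and (iii) follows.

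\emph{Step 4: ladder heights.} Let $\gamma\ne0$. On the line $\re p=\gamma/2$ we have $|M(p)|\le M(\gamma/2)<1$, and
\[
\log\widehat\Lambda(p)=-\sum_{j\ge1}\frac{M(p)^j}j+\log\frac{a-p}{\gamma^+-p}+\log\frac{a+p}{\gamma^-+p}.
\]
The last two terms are transforms of functions on $(0,\infty)$ and $(-\infty,0)$, respectively. Keep the part of each term that is carried by $(0,\infty)$, and use the Spitzer--Baxter identity \citep[Chapter XVIII]{Fel71},
\[
1-\widehat H_F(p)=\exp\Big\{-\sum_{j\ge1}\frac1j\int_{(0,\infty)}e^{pu}F^{*j}(du)\Big\},\qquad \re p<0 .
\]
We obtain $\widehat\Lambda_+(p)=(1-\widehat H_F(p))(a-p)/(\gamma^+-p)$. Thus our $R_F$ agrees with \eqref{eq:R}, $\|H_F\|_6<\infty$, and $\widehat H_F(\gamma^+)=1$. In particular, $R_F$ is a difference quotient of the convex function $\widehat H_F$. So it is nondecreasing, and $\beta_F\ge0$. Also, $\widehat\nu_F(p)$ is a positive multiple of $(1-\widehat H_F(p))^{-1}(1+\gamma^-/(\gamma-p))$, so $\nu_F\ge0$. For $\gamma=0$, translate $F$ slightly and use Step 3, for a slightly larger class $\mathcal F$.
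\end{proof}

\subsection{Poisson's equation}
Let $s_\gamma(u)=(e^{\gamma u}-1)/\gamma$, with $s_0(u)=u$. Then $F\star s_\gamma=s_\gamma$. We call $h:\R\to\R$ a \emph{$t$-profile} with coefficients $c_0,c_1$ if $|c_0|+|c_1|\le C$ and
\begin{equation}\label{eq:profile}
\begin{gathered}
h(y)=\big[c_0-c_1s_\gamma(y-t)\big]1_{\{y>t\}}+h^\circ(y),\\
|h^\circ(y)|\le C\exp\{-(\gamma^++4\delta)(t-y)^+-(\gamma^-+4\delta)(y-t)^+\}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:poisson}
Let $F\in\mathcal F$ and $t\ge0$.
\begin{enumerate}[(i)]
\item For every Borel set $A\subset[t,t+1]$, there is a $t$-profile $h$ that vanishes on $(-\infty,0]$, has $c_1=e^{\gamma t}\nu_F(A)/N'(\gamma)$, and satisfies $h-F\star h=1_A$ on $[0,\infty)$.
\item There is a $t$-profile $h$ such that $h=\beta_F-s_\gamma(\cdot-t)$ on $(t,\infty)$ and $h=F\star h$ on $(-\infty,t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
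(i) Define
\[
q(y)=\big[\nu_F(A-y)-e^{\gamma y}\nu_F(A)\big]1_{\{y\ge0\}},\qquad q_1(y)=q(y)+a\int_{-\infty}^yq,\qquad h=\frac{\Lambda_-^{-1}\star q_1}{R_F(\gamma)} .
\]
Since $q(0)=0$, $h$ vanishes on $(-\infty,0]$. An integration by parts gives $\Omega_-\star h=q/R_F(\gamma)$. Since $\widehat\Omega_+(\gamma)=0$ and $\Omega_+*\nu_F=R_F(\gamma)\Id$, we have $\Omega_+\star q=R_F(\gamma)1_A$ on $[0,\infty)$. This proves the equation.

For $0\le y\le t$, the contributions of $e^{-\gamma u}du$ to $q$ cancel, and $q(y)=\nu_F^\circ(A-y)-e^{\gamma y}\nu_F^\circ(A)$. Also, $q$ is bounded on $[t,t+1]$. Hence $|q(y)|\le Ce^{-(\gamma^++6\delta)(t-y)}$ for $y\le t+1$. The same bound holds for $q_1$, and then for $h$, because $\Lambda_-^{-1}$ is carried by $(-\infty,0]$.

For $y>t+1$ we have $q(y)=-e^{\gamma y}\nu_F(A)$. So on $(t+1,\infty)$, $q_1$ coincides with
\[
q_2(y)=c'-(a+\gamma)e^{\gamma t}\nu_F(A)\,s_\gamma(y-t),\qquad |c'|\le C .
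\]
Therefore $|q_1-q_2|(y)\le Ce^{(\gamma^-+6\delta)(t-y)}$ on all of $\R$, and $\Lambda_-^{-1}\star(q_1-q_2)$ obeys the same bound. The identity $s_\gamma(u+v)=s_\gamma(v)+e^{\gamma v}s_\gamma(u)$ shows that $\Lambda_-^{-1}\star q_2/R_F(\gamma)=c_0-c_1s_\gamma(\cdot-t)$, with $|c_0|\le C$ and
\[
c_1=\frac{(a+\gamma)e^{\gamma t}\nu_F(A)}{R_F(\gamma)\widehat\Lambda_-(\gamma)}=\frac{e^{\gamma t}\nu_F(A)}{N'(\gamma)} .
\]

(ii) Put $q=\big[\Lambda_+\star(\beta_F-s_\gamma(\cdot-t))\big]1_{(t,\infty)}$ and $h=\Lambda_+^{-1}\star q$. Then $h$ has the required values on $(t,\infty)$. We have $|q(y)|\le Ce^{(\gamma^++6\delta)(y-t)}$ on $\R$, so $h$ obeys the same bound and is a $t$-profile. For $y\le t$, the value $(\Omega_+\star h)(y)$ is a multiple of
\[
\int_0^\infty e^{-au}q(t+u)\,du=\beta_FR_F(0)-\frac{R_F(\gamma)-R_F(0)}\gamma=0 .
\]
Since $\Omega_-$ is carried by $(-\infty,0]$, it follows that $\Omega_-\star\Omega_+\star h=0$ on $(-\infty,t]$.
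\end{proof}

\section{The Occupation Measure}\label{sec:green}

Assumption \ref{as:model} is in force. By (iv), Cauchy's estimates and \eqref{eq:basic},
\[
D\asymp1,\qquad |\gamma'|+|\psi|+|D'|\le C(1+w)^{-1},\qquad |\gamma''|+|\psi'|\le C(1+w)^{-2}.
\]
Hence $\Gamma^\pm\le\lambda_\pm-\eta/2$, and $|\Gamma(y)-\gamma(t/n)|\le C(1+|y-t|)/n$ for $t\in[0,\by]$ and $y\in\R$. Also $m\asymp1/s'$, and $s'(y)\asymp s'(t)$ when $|y-t|\le1$. By Lemma \ref{lem:WH}(ii), for unit intervals in $[0,\by]$,
\begin{equation}\label{eq:Pibounds}
\Pi([t,t+1])\le Cm(t),\qquad \Pi((t,t+1))\ge c\,m(t)\ \text{ if }t\ge C,\qquad \Pi(\{0\})\asymp m(0).
\end{equation}
Write $Qh(y)=(F_{y/n}\star h)(y)$. This agrees with the transition operator of \eqref{eq:rec} when $h$ is constant on $(-\infty,0]$. Put $L=\delta^{-1}\log n$ and
\[
\mathfrak r(y)=\frac{(1+y/n)^{-2}}n+e^{-\delta y}+e^{-\delta(\by-y)},\qquad
\omega(y,t)=\begin{cases}\exp\{-\int_y^t(\Gamma^++2\delta)\},&y\le t,\\[2pt] \exp\{-\int_t^y(\Gamma^-+2\delta)\},&y>t.\end{cases}
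\]
The maxima of $\mathfrak r$ over consecutive unit intervals of $[0,\by]$ have sum at most $C$.

\subsection{Approximate solutions}

\begin{lemma}\label{lem:s}
For $y\in[0,\by]$, we have $|Qs(y)-s(y)|\le C\mathfrak r(y)s'(y)/n$.
\end{lemma}

\begin{proof}
Let $w=y/n$. Then $Qs(y)-s(y)=\int G_w(u)s'(y+u)\,du$, and $|G_w|\le K/\rho$. Write
\[
\frac{s'(y+u)}{s'(y)}=e^{\gamma(w)u+\Delta},\qquad \Delta=\frac1n\Big(\psi(w)u+\frac{\gamma'(w)u^2}2\Big)+\Delta_2 .
\]
If $y+u\in[0,\by]$, Taylor's formula gives $|\Delta_2|+\Delta^2\le C(1+|u|)^6n^{-2}(1+w)^{-2}$. Otherwise the same quantity is at most $C(1+|u|)^6/n$. Moreover,
\[
\big|e^{\gamma(w)u+\Delta}-e^{\gamma(w)u}(1+\Delta)\big|\le\Delta^2\rho(u)e^{-\eta|u|/2}.
\]
So, up to an error $C\mathfrak r(y)/n$, the ratio $(Qs(y)-s(y))/s'(y)$ equals $N+n^{-1}(\psi N_p+\gamma'N_{pp}/2)$, evaluated at $(w,\gamma(w))$. This is zero by \eqref{eq:psi}.
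\end{proof}

Let $t\in[0,\by]$, and let $h$ be a $t$-profile for $F=F_{t/n}$. We replace $s_\gamma$ by the true scale function and cut off the layer:
\[
\tilde h(y)=\Big[c_0-c_1\frac{s(y)-s(t)}{s'(t)}\Big]1_{\{y>t\}}+h^\circ(y)1_{\{|y-t|\le L\}}.
\]
The last term is $O(\omega(y,t))$.

\begin{lemma}\label{lem:transplant}
Let $\varphi=h-F\star h$ and $y\in[0,\by]$. If $|y-t|\le L$ or $\varphi(y)=0$, then
\[
|\tilde h(y)-Q\tilde h(y)-\varphi(y)|\le\frac Cn\Big[\omega(y,t)+\mathfrak r(y)\frac{s'(y)}{s'(t)}1_{\{y>t\}}\Big].
\]
\end{lemma}

\begin{proof}
Let $\gamma=\gamma(t/n)$. For $v\in\R$, put
\[
E_\pm(v)=\exp\Big\{\pm\int_t^v(\Gamma^\pm+3\delta)\Big\},\qquad \bar E_\pm(v)=\max\big\{E_\pm(v),\ e^{\pm(\gamma^\pm+3\delta)(v-t)}\big\}.
\]
Each of these four functions grows by at most a factor $\rho(u)$ under a shift by $u$. On $[t-L,t+L]$ we have $\bar E_\pm\le CE_\pm$.

Suppose first that $y\le t$, so that $E_+(y)=e^{-\delta|y-t|}\omega(y,t)$. On all of $\R$,
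\begin{equation}\label{eq:two}
|\tilde h|\le CE_+,\qquad |\tilde h-h|\le C\bar E_+/n .
\end{equation}
In the second bound, the cutoff gains the factor $e^{-\delta L}=1/n$, since \eqref{eq:profile} has $4\delta$ in place of $3\delta$. The change of scale function is controlled by $|\int_t^v(\Gamma-\gamma)|\le C(1+|v-t|)^2/n$.

If $t-y>L$, then $\varphi(y)=0$ and $|\tilde h(y)-Q\tilde h(y)|\le CE_+(y)\le C\omega(y,t)/n$. If $t-y\le L$, write
\[
\tilde h(y)-Q\tilde h(y)-\varphi(y)=\big((F-F_{y/n})\star\tilde h\big)(y)+\big((\Id-F)\star(\tilde h-h)\big)(y).
\]
By \eqref{eq:two} and Assumption \ref{as:model}(iii), this is at most $C(1+|y-t|)E_+(y)/n\le C\omega(y,t)/n$ in absolute value.

Now suppose that $y>t$, so that $E_-(y)=e^{-\delta|y-t|}\omega(y,t)$. On all of $\R$, define
\[
h_1=h-c_0+c_1s_\gamma(\cdot-t),\qquad \tilde h_1=\tilde h-c_0+c_1(s-s(t))/s'(t).
\]
These satisfy \eqref{eq:two} with $E_-$ and $\bar E_-$, and $h_1-F\star h_1=\varphi$. The preceding argument gives $|\tilde h_1(y)-Q\tilde h_1(y)-\varphi(y)|\le C\omega(y,t)/n$. Lemma \ref{lem:s} bounds the contribution of $\tilde h-\tilde h_1$.
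\end{proof}

\subsection{The main estimate}
Fix $0\le z\le x\le\by$ with $x<\infty$. Write $\tau=\tau_x$, and define
\[
g(A)=\E_z\sum_{i<\tau}1_A(W_i),\qquad S=\E_zs(W_\tau),\qquad U(t)=\frac{S+s'(x)-s(z\vee t)}{s'(t)},\quad t\in[0,x].
\]
By \eqref{eq:basic}, $\E_z\tau<\infty$. Hence $s(x)\le S<\infty$.

\begin{theorem}\label{thm:green}
For $t\in[0,x]$ and every Borel set $A\subset[t,t+1]\cap[0,x]$,
\begin{equation}\label{eq:green}
\big|g(A)-(S-s(z\vee t))\,\Pi(A)\big|\le C\Big(\frac{U(t)}n+\omega(z\vee t,t)\Big),
\end{equation}
and $g(A)\le CU(t)$. If $x>L$, then $S-s(x)\le Cs'(x)$. If $x-z>L$, then $|S-s^*(x)|\le Cs'(x)/n$.
\end{theorem}

\begin{proof}
We first record three properties of $U$. For $y,t\in[0,x]$,
\begin{equation}\label{eq:U}
\begin{gathered}
U(t)\ge c\,\omega(z\vee t,t),\qquad U(y)s'(y)\le U(t)s'(t)\ \text{ if }y\ge t,\\
U(y)\,\omega(y,t)\le Ce^{-\delta|y-t|}U(t).
\end{gathered}
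\end{equation}
The first holds because $s'(x)+s(x)-s(v)\ge cs'(v)$ for $v\le x$. The second is immediate, and it implies the third when $y\ge t$. When $y<t$,
\[
U(y)=U(t)\frac{s'(t)}{s'(y)}+\frac{s(z\vee t)-s(z\vee y)}{s'(y)} .
\]
The last term vanishes unless $t>z$. In that case $U(t)\ge c$, and the term is at most $(t-y)\exp\int_y^t\Gamma^+$. This proves the third property.

Let $\mathcal K=\sup_{t\le x}g([t,t+1])/U(t)$, which is finite. Summing over unit intervals and using \eqref{eq:U}, we get
\begin{equation}\label{eq:absorb}
\int\Big[\omega(y,t)+\mathfrak r(y)\frac{s'(y)}{s'(t)}1_{\{y>t\}}\Big]g(dy)\le C\mathcal KU(t).
\end{equation}
If $\tilde h$ vanishes on $(-\infty,0]$, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
\tilde h(z)-\E_z\tilde h(W_\tau)=\int(\tilde h-Q\tilde h)\,dg .
\end{equation}

Take $h$ from Lemma \ref{lem:poisson}(i), with $F=F_{t/n}$. By Lemma \ref{lem:transplant} and \eqref{eq:absorb}, the right side of \eqref{eq:dynkin} is $g(A)+O(\mathcal KU(t)/n)$. Since $W_\tau>x\ge z\vee t$, the left side is
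\[
\frac{c_1}{s'(t)}\big(S-s(z\vee t)\big)+O\big(\omega(z\vee t,t)\big).
\]
Indeed, when $z>t$ the constant $c_0$ cancels and $\omega(W_\tau,t)\le\omega(z,t)$. When $z\le t$ the remaining terms are bounded and $\omega(t,t)=1$.

For $y\in A$ we have $s'(t)m(y)=e^{-\gamma(t/n)(y-t)}(1+O(1/n))/D(t/n)$. We also have $e^{-\delta t}\|F_{t/n}-F_0\|_\rho\le C/n$. So Lemma \ref{lem:WH}(iii) gives $c_1/s'(t)=\Pi(A)+O(m(t)/n)$. Consequently,
\[
\big|g(A)-(S-s(z\vee t))\,\Pi(A)\big|\le C\Big(\frac{(1+\mathcal K)U(t)}n+\omega(z\vee t,t)\Big).
\]
Take $A=[t,t+1]\cap[0,x]$, and use \eqref{eq:Pibounds} and \eqref{eq:U}. We find $\mathcal K\le C+C\mathcal K/n$, so $\mathcal K\le C$. This proves the first two assertions.

Finally, let $x>L$, and take $h$ from Lemma \ref{lem:poisson}(ii) with $t=x$. Then $\tilde h$ is bounded on $[0,x]$ and vanishes on $(-\infty,x-L)$. By Lemma \ref{lem:transplant}, \eqref{eq:absorb} and \eqref{eq:dynkin},
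\[
\Big|\tilde h(z)-\beta_{F_{x/n}}+\frac{S-s(x)}{s'(x)}\Big|\le\frac CnU(x)=\frac Cn\Big(1+\frac{S-s(x)}{s'(x)}\Big).
\]
The last two assertions follow.
\end{proof}

\section{Proofs for Results in Section \ref{sec:results}}\label{sec:proofs}

We write $g_z,S_z,U_z$ when the initial state needs to be shown.

\subsection{Proof of Theorem \ref{thm:stat}}
By \eqref{eq:basic} and Assumption \ref{as:stab}, the state $0$ can be reached from every state. Hence there is at most one stationary law. We show that $\pi$ exists and that, for some $c_n>0$ and all Borel sets $A\subset[t,t+1]\cap[0,\by]$,
\begin{equation}\label{eq:local}
\Big|\frac{\pi(A)}{c_n}-\Pi(A)\Big|\le Cm(t)\Big(\frac1n+e^{-\delta(\by-t)}\Big),\qquad \pi((\by,\infty))\le Cc_nm(\by).
\end{equation}
The terms containing $\by$ are absent when $B=\infty$.

\emph{Case (a).} Take $z=0$ and let $x\to\infty$. Since $\int m<\infty$, we have $S\ge s(x)\to\infty$. Also $s'(x)\le Cs(x)$ for $x\ge1$. So \eqref{eq:green} gives
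\[
g(A)/S=\Pi(A)+O(m(t)/n)+o(1)
\]
for each fixed $t$. By regeneration at zero, $g(A)/g(\{0\})$ is the expected number of visits to $A$ before either $\tau_x$ or the first return to zero. As $x\to\infty$, it increases to the occupation measure of a whole cycle. Taking $A=\{0\}$ above shows that $g(\{0\})/S\asymp m(0)$ for large $x$. Pass to a subsequence along which this ratio converges. The cycle measure of $A$ is then a constant multiple of $\Pi(A)+O(m(t)/n)$. So the cycle measure is finite, its normalization is $\pi$, and \eqref{eq:local} holds.

\emph{Case (b).} Choose a constant $K'$ with $Ke^{-\lambda_-K'}/\lambda_-\le\eta/2$, and let $\mathcal V(y)=(y-\by+K')1_{\{y>\by\}}$. For $y>\by$ and $\xi\sim F_{y/n}$,
\[
Q\mathcal V(y)\le\mathcal V(y)+\E\xi+\E(y+\xi-\by+K')^-\le\mathcal V(y)-\eta/2 .
\]
Thus the mean time to return to $[0,\by]$ from $y$ is at most $2\mathcal V(y)/\eta$. Since $Q\mathcal V$ is bounded on $[0,\by]$, the chain is positive recurrent.

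Take $x=\by$. Let $\alpha(dz)$ be the stationary probability that a step goes from $(\by,\infty)$ to $dz\subset[0,\by]$, and let $|\alpha|$ be its total mass. On $[0,\by]$ we have $\pi=\int g_z\,\alpha(dz)$. Since $s$ is convex on $[\by,\infty)$, Theorem \ref{thm:green} gives $\E_z(W_\tau-\by)\le C$. Decomposing into excursions above $\by$, and then using Assumption \ref{as:stab}(b), we obtain
\begin{equation}\label{eq:alpha}
\pi((\by,\infty))\le C|\alpha|,\qquad \alpha([0,\by-u))\le C|\alpha|e^{-\lambda_-u}.
\end{equation}
Set $c_n=\int(S_z-s(z))\,\alpha(dz)$. By \eqref{eq:basic}, $\P_z(W_\tau-z\ge c)\ge c$ for every $z\le\by$. Therefore $c_n\ge c|\alpha|s'(\by)$, which gives the second part of \eqref{eq:local}. Using \eqref{eq:alpha} and $\Gamma^-+3\delta\le\lambda_-$, we also get
\begin{align*}
\int\big(s(z\vee t)-s(z)\big)\alpha(dz)&=\int_0^ts'(v)\,\alpha([0,v))\,dv\le Cc_ne^{-\delta(\by-t)},\\
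\int\omega(z\vee t,t)\,\alpha(dz)&\le C|\alpha|\,\omega(\by,t)\le Cc_nm(t)e^{-\delta(\by-t)},\\
\int U_z(t)\,\alpha(dz)&\le Cc_nm(t).
\end{align*}
Integrating \eqref{eq:green} against $\alpha$ proves the first part of \eqref{eq:local}.

\emph{Conclusion.} Now let $x\le\by-C\log n$, and sum \eqref{eq:local} over consecutive unit intervals to the right of $x$. By \eqref{eq:Pibounds}, the sum of $m$ over these intervals is at most $C\Pi((x,\by])$. In case (b), $m$ decays at rate at least $\eta/2$ on $[\by-cn,\by]$. If the constant in $C\log n$ is large, the contribution of $(\by-L,\infty)$ is therefore $O(\Pi((x,\by])/n)$. Hence
\[
\pi((x,\infty))=c_n\Pi((x,\by])(1+O(1/n)).
\]
The same summation over $[0,\infty)$ gives $c_n=(1+O(1/n))/Z$ and the total variation bound. The remaining assertions follow from \eqref{eq:local} and \eqref{eq:Pibounds}. \qed

\subsection{Proof of Theorem \ref{thm:time}}
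Let $x-z>L$. We first claim that
\begin{equation}\label{eq:sumU}
\sum_{j=0}^{\lfloor x\rfloor}U(j)\le C\,\mathcal T(z,x).
\end{equation}
For $C\le j\le x-2$, put $t=z\vee(j+1)\le x-1$. Then $s(x)-s(t)\ge c(s'(x)+s'(t))$. Since $S-s(x)\le Cs'(x)$, it follows that $U(j)\le Cm(j)(s(x)-s(t))$. By \eqref{eq:Pibounds} and $\beta_F\ge0$, this is at most $C$ times the contribution of $(j,j+1)$ to $\mathcal T(z,x)$. The boundedly many other terms are comparable to their neighbors by \eqref{eq:U}. This proves the claim.

Sum \eqref{eq:green} over $A=[j,j+1)\cap[0,x]$. The terms $\omega(z\vee j,j)$ have sum $O(x-z)$. Replacing $s(z\vee j)$ by $s(z\vee y)$ inside the integral costs $O(1)$ for each $j\ge z-1$, and nothing for the other $j$. Replacing $S$ by $s^*(x)$ costs at most $Cn^{-1}s'(x)\sum_jm(j)\le Cn^{-1}\sum_jU(j)$. With \eqref{eq:sumU}, this proves \eqref{eq:time}.

For the limit law, let $x=x_n$, $z\le z_n$ and $u(y)=\E_y\tau$. By \eqref{eq:time} and the monotonicity of $\mathcal T(\cdot,x)$, we have $u\sim\mathcal T_n$ uniformly on $[0,z_n]$. For every $y\le x$, Theorem \ref{thm:green} gives $U_y\le CU_0$, so $u(y)\le C\mathcal T_n$ by \eqref{eq:sumU}. The summation above, restricted to $(z_n,x]$, gives $g_z((z_n,x])=o(\mathcal T_n)$. Therefore $\int|u-\mathcal T_n|\,dg_z=o(\mathcal T_n^2)$.

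The Markov property gives
\[
\sum_{i<k}\P_z(\tau>i)+\E_z[u(W_k);\tau>k]=u(z).
\]
Multiply by $e^{-\vartheta k}$, where $\vartheta=r/\mathcal T_n$ and $r>0$, and sum over $k\ge0$. With $\mathcal U=\sum_ke^{-\vartheta k}\P_z(\tau>k)$, we obtain
\[
\mathcal U\big(e^{-\vartheta}+(1-e^{-\vartheta})\mathcal T_n\big)=u(z)+o(\mathcal T_n).
\]
Thus $\mathcal U\sim\mathcal T_n/(1+r)$, and $\E_ze^{-\vartheta\tau}=1-(1-e^{-\vartheta})\,\mathcal U\to1/(1+r)$. \qed

\subsection{Proof of Theorem \ref{thm:finite}}\label{sec:pf-finite}
Write $\epsilon=b_n/\sqrt n$, $z=nw^*$ and $x=z+n\epsilon$. Let $P$ be the transition operator of \eqref{eq:rec}. We prove a local limit theorem for the overflow time under an exponential weight.

\emph{Step 1: rescaling.} Locally uniformly in $(r,q)\in\R\times\mathbb C$,
\begin{equation}\label{eq:H}
\epsilon^{-2}\log M(w^*+\epsilon r,\epsilon q)=\tfrac12\sigma^2q^2-\theta rq+O(\epsilon),
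\end{equation}
and this relation may be differentiated twice in $r$. For $\re\zeta>0$, the limiting quadratic takes the value $\zeta$ at the simple root
\[
q(r,\zeta)=(\theta r+\mathsf v)/\sigma^2,\qquad \mathsf v=(\theta^2r^2+2\sigma^2\zeta)^{1/2}.
\]
Fix a compact set of pairs $(r,\zeta)$. By the implicit function theorem, for large $n$ the left side of \eqref{eq:H} takes the value $\zeta$ at a root $q_n=q+O(\epsilon)$. This root is analytic in $\zeta$, and its first two derivatives in $r$ converge to those of $q$.

Put $\Xi_n(\zeta)=\int_0^1q_n\,dr$, $\Xi(\zeta)=\int_0^1q\,dr$ and $\zeta_*=\theta^2/(2\sigma^2\sinh^2\theta T)$. The substitution $r=\sinh\theta t/\sinh\theta T$ gives
\begin{equation}\label{eq:Xi}
\begin{gathered}
\Xi'(\zeta_*)=T,\qquad \Xi''(\zeta_*)=-\frac{\tanh\theta T}{2\theta\zeta_*},\qquad \Xi(\zeta_*)-T\zeta_*=\frac1{2v_T},\\
\exp\int_0^1\frac{\sigma^2\partial_rq}{2\mathsf v}\Big|_{\zeta=\zeta_*}dr=(e^{\theta T}\cosh\theta T)^{1/2}.
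\end{gathered}
\end{equation}
Let $\zeta_n\to\zeta_*$ solve $\Xi_n'(\zeta_n)=T$. Since $p_\lambda$ is concave in $\lambda$, we have $J_T(\epsilon)=\epsilon^2(\Xi_n(\zeta_n)-T\zeta_n)$. This gives the expansion of $J_T$.

From now on $\zeta=\zeta_n+\ii\vartheta$, with $\vartheta$ in a fixed bounded interval. For bounded $r$,
\begin{equation}\label{eq:req}
\re q_n(r,\zeta)\ge q_n(r,\zeta_n)+c\vartheta^2\ge c .
\end{equation}
This is clear for $q$. It passes to $q_n$ because $\re(q_n-q)$ is even in $\vartheta$ and has second derivative $O(\epsilon)$.

\emph{Step 2: localization.} Let $\tau'$ be the first $i$ such that $W_i>x$, or $W_i<z-C_2n\epsilon$, or $i\ge C_1n$. Put
\[
\mathcal E=\{W_{\tau'}>x\},\qquad \Sigma=\epsilon^2(\tau'-nT),\qquad \mathcal M=e^{-nJ_T(\epsilon)}\ge e^{-Cb_n^2}.
\]
Before $\tau'$, the drift at $y$ is at most $C|y-z|/n$ in absolute value. By Gronwall's lemma, an exit on the left forces the martingale part of $\sum\xi_i$ to exceed $cC_2n\epsilon$ in absolute value. By Bernstein's maximal inequality, this has probability at most $2e^{-cC_2^2b_n^2}$, where $c$ depends on $C_1$ but not on $C_2$. If $\tau'\ge C_1n$, then $e^{-\zeta_n\Sigma}\le e^{-\zeta_n(C_1-T)b_n^2}$. Choosing first $C_1>T$ and then $C_2\ge1$ large, we obtain
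\begin{equation}\label{eq:loc}
\E[e^{-\zeta_n\Sigma};\mathcal E^c]+\P(W_{\tau'}<z-C_2n\epsilon)=O(\mathcal M/b_n^2).
\end{equation}

\emph{Step 3: approximate eigenfunctions.} Let $p(w)=\epsilon q_n((w-w^*)/\epsilon,\zeta)$. For $|y-z|\le2C_2n\epsilon$ and $w=y/n$, set
\[
\Gamma_\vartheta(y)=p(w)-\frac{p'(w)M_{pp}(w,p(w))}{2nM_p(w,p(w))}.
\]
Extend $\Gamma_\vartheta$ continuously by constants, and put $h_\vartheta(y)=\exp\int_x^y\Gamma_\vartheta$. We have $|p|\asymp|M_p|\asymp\epsilon$, $p'=O(1)$ and $p''=O(1/\epsilon)$. The second term of $\Gamma_\vartheta$ is therefore $O(1/(n\epsilon))=O(\epsilon/b_n^2)$, and its derivative is $O((n\epsilon)^{-2})$.

Expand $h_\vartheta(y+u)/h_\vartheta(y)$ as in Lemma \ref{lem:s}. The first-order terms cancel, and jumps larger than $n\epsilon$ contribute $O(e^{-cn\epsilon})$. Hence
\begin{equation}\label{eq:eigen}
Ph_\vartheta(y)=e^{\epsilon^2\zeta}h_\vartheta(y)\big(1+O(n^{-1}b_n^{-2})\big),\qquad z-C_2n\epsilon\le y\le x .
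\end{equation}
By \eqref{eq:req}, $|h_\vartheta|\le Ch_0$ on this interval, and $|h_\vartheta|\le1$ on $[0,x]$.

Put $a_n(\vartheta)=e^{b_n^2T\zeta}h_\vartheta(z)$. Then
\[
a_n(\vartheta)=\exp\Big\{-b_n^2\big(\Xi_n(\zeta)-T\zeta\big)+\int_0^1\frac{\sigma^2\partial_rq}{2\mathsf v}\,dr+o(1)\Big\},\qquad |a_n(\vartheta)|\le C\mathcal Me^{-cb_n^2\vartheta^2}.
\]
Iterating \eqref{eq:eigen} with $\vartheta=0$ shows that $\E[e^{-\zeta_n\epsilon^2(i-nT)}h_0(W_i);i<\tau']\le C\mathcal M$ for all $i$. Now apply Dynkin's formula to $e^{-\zeta\epsilon^2(i-nT)}h_\vartheta(W_i)$. There are $O(n)$ error terms, each of size $O(\mathcal Mn^{-1}b_n^{-2})$. Together with \eqref{eq:loc}, this gives
\begin{equation}\label{eq:transform}
\E\big[e^{-\zeta\Sigma}h_\vartheta(W_{\tau'});\mathcal E\big]=a_n(\vartheta)+O(\mathcal M/b_n^2).
\end{equation}

\emph{Step 4: the overshoot.} Define a constant and a measure on $\R$ by
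\[
\mathcal N=\frac{\mathcal M\,(e^{\theta T}\cosh\theta T)^{1/2}}{b_n\sqrt{2\pi|\Xi''(\zeta_*)|}},\qquad \mu_n(A)=\frac{\E[e^{-\zeta_n\Sigma};\ \mathcal E,\ \Sigma\in A]}{\mathcal N}.
\]
Let $m_n=\sup_t\mu_n([t,t+1])$, which is finite. Fix $t_0\in\R$, and put
\[
\chi(y)=e^{\eta(y-x)/2},\qquad \Psi_i=\frac{e^{-\zeta_n\epsilon^2(i-nT)}}{1+(\epsilon^2(i-nT)-t_0)^2}.
\]
On the interval in \eqref{eq:eigen}, we have $P\chi\ge(1+c)\chi$ and $P\chi^2\le C\chi^2\le C\chi$. Also $\Psi_{i+1}/\Psi_i=1+O(\epsilon^2)$. Hence
\[
\E[\Psi_{\tau'}\chi(W_{\tau'})^2]\le C\,\E\sum_{i<\tau'}\Psi_i\chi(W_i)\le C\,\E[\Psi_{\tau'}\chi(W_{\tau'})],
\]
where the second inequality is Dynkin's formula. The Cauchy--Schwarz inequality and \eqref{eq:loc} now give, uniformly in $t_0$,
\begin{equation}\label{eq:over}
\E[\Psi_{\tau'}\chi(W_{\tau'})]\le C\,\E\Psi_{\tau'}\le C\mathcal N(m_n+1).
\end{equation}

\emph{Step 5: inversion.} Let $\phi(t)=\int\check\phi(\vartheta)e^{-\ii\vartheta t}d\vartheta$, where $\check\phi$ is smooth with compact support. For $y>x$, the function $h_\vartheta(y)-1$ and its first two derivatives in $\vartheta$ are $O(\epsilon\chi(y))$. Two integrations by parts give
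\[
\int\check\phi(\vartheta)e^{-\ii\vartheta t}h_\vartheta(y)\,d\vartheta=\phi(t)+O\Big(\frac{\epsilon\chi(y)}{1+t^2}\Big).
\]
Multiply \eqref{eq:transform} by $\check\phi(\vartheta)e^{\ii\vartheta t_0}/\mathcal N$, integrate, and use \eqref{eq:over}. Uniformly in $t_0$,
\[
\int\phi(t-t_0)\,\mu_n(dt)=\frac1{\mathcal N}\int\check\phi(\vartheta)e^{\ii\vartheta t_0}a_n(\vartheta)\,d\vartheta+O\big(b_n^{-1}+\epsilon(m_n+1)\big).
\]
The first term on the right is bounded. Choosing $\phi\ge1_{[0,1]}$ gives $m_n\le C+C\epsilon m_n$, so $m_n\le C$. For $t_0=0$, Laplace's method and \eqref{eq:Xi} show that the first term tends to $2\pi\check\phi(0)=\int\phi\,dt$. These test functions are dense in the Schwartz space, so every vague limit point of $\mu_n$ is Lebesgue measure. Since $m_n\le C$, we conclude that
\[
\P(\mathcal E,\ \tau'\le nT)=\mathcal N\int_{(-\infty,0]}e^{\zeta_nt}\mu_n(dt)\sim\mathcal N/\zeta_* .
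\]
By \eqref{eq:loc}, the left side differs from $\P(\tau_x\le nT)$ by $o(\mathcal N)$. By \eqref{eq:Xi}, $\mathcal N/\zeta_*$ is the right side of \eqref{eq:finite}. \qed

\appendix
\section{Proofs for Section \ref{sec:examples}}\label{app}

\subsection{Example \ref{ex:lin}}
The function $M(w,p)=\E e^{pX}\E e^{-pw\Theta}$ is smooth for small $p$, so Theorem \ref{thm:finite} applies. If $X$ has density $f$, then $f_w(u)=\E f(u+w\Theta)$. When $\Theta$ is bounded, conditions (i), (iii) and (iv) follow from condition (i) for $f$. If $X$ is a difference of independent exponential variables, then $M(w,\cdot)$ tends to infinity at both ends of its domain, uniformly in $w\le B$. So (ii) holds with $\lambda_\pm$ close to the two rates.

For $y>\by$, the drift is at most $\mu-\theta B<0$, and $y+\xi\ge\by-B\|\Theta\|_\infty+X$ for large $n$. Hence Assumption \ref{as:stab}(b) holds, after adjusting $\eta$ and $K$.

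The function $\gamma$ is smooth, it changes sign only at $w^*$, and $\gamma'(w^*)=1/v$. The density $m(y)$ is proportional to $\mathcal A(y/n)e^{-nV(y/n)}$, and the boundary layer has exponentially small relative mass. Laplace's method applied to \eqref{eq:main} gives \eqref{eq:cramer} and the first line of \eqref{eq:LD}. For $x=nw$, it also gives
\[
\mathcal T(nw^*,x)=Zs'(x)\big(1/\gamma(w)+\beta_{F_w}\big)(1+O(1/n)),\qquad m(x)=\gamma(w)Z\,\P(W>x)(1+O(1/n)).
\]
The second line of \eqref{eq:LD} follows from \eqref{eq:time} and \eqref{eq:sm}. The conditions for the exponential limit hold with $z_n=n(w^*+w)/2$, since $0<V(z_n/n)<V(w)$.

\subsection{Example \ref{ex:kesten}}
At $Y_i=nw$, put $q=e^{-w}$ and $\chi_q=qX-(1-q)\Theta$. Then
\[
Y_{i+1}=\big(Y_i+n\log(1+\chi_q/n)\big)^+ .
\]
One of $q$ and $1-q$ is at least $1/2$. Condition on the other summand of $\chi_q$. We see that $\chi_q$ has a density of uniformly bounded variation, which is Lipschitz in $q$ in $L^1$. These properties survive the map $u\mapsto n\log(1+u/n)$, and the increments are uniformly bounded. This gives (i) and (iii) for any fixed $\lambda_\pm$.

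Since $\chi_q$ takes both signs, uniformly in $q$, there is a fixed $p_0$ with $M(w,\pm p_0)>1$ for all $w$ and all large $n$. This gives (ii). The first two derivatives of $M$ in $w$ are $O(e^{-w})$, which gives (iv).

Thus $\gamma$ and $D$ converge exponentially fast as $w\to\infty$, and $\psi=O(e^{-w})$. Moreover, $\gamma(\infty)>0$ because $\E\log(1-\Theta/n)<0$. So Assumption \ref{as:stab}(a) holds. Formula \eqref{eq:KG} follows by letting $y=n\log(1+x/n)$ tend to infinity in \eqref{eq:main}, since $e^{-\gamma(\infty)y}=(1+x/n)^{-\kappa_n}$.

\subsection{Example \ref{ex:ab}}
The law $F_w$ is a mixture of the laws of $\mathfrak S-\mathfrak A$ and $-\mathfrak A$, with weight $\P(\mathfrak D>w)$ on the first. Both laws satisfy (i), and the weight is $C^2$. This gives (i), (iii) and (iv). For $y>\by$, the drift is at most $\P(\mathfrak D>B)\E\mathfrak S-\E\mathfrak A<0$, and $\xi\ge-\mathfrak A$. Hence Assumption \ref{as:stab}(b) holds, after adjusting $\eta$ and $K$.

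\end{document}
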